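\documentclass{amsart}
\usepackage{amssymb}
\usepackage{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Xm}{\X_{mod}}
\newcommand{\pX}{\pi_1(\X,x)}
\newcommand{\pXm}{\pi_1(\Xm,x)}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\risom}{\xrightarrow{\ \sim\ }}
\newcommand{\sst}{\rightrightarrows}

\begin{document}

\title[Fundamental groups of coarse moduli spaces]
{A short proof of Noohi's formula for the fundamental group
of a coarse moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Noohi showed that, for a topological stack with slices and suitable local
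  connectivity, the fundamental group of the coarse moduli space is that of
  the stack modulo the inertia groups. We give a short proof that uses
  neither Galois categories nor covering stacks. The second part of his
  theorem is a profinite version for groupoids with closed source map. We
  show that it is false as printed, and prove a corrected form which
  determines the fundamental group itself.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{S:Introduction}

This note gives a short proof of the main theorem of Noohi's paper
\cite{Slice}, which computes the fundamental group of the coarse moduli space
$\Xm$ of a topological stack $\X$. An automorphism of a point of $\X$ defines
a {\em ghost loop} in $\X$, whose image in $\Xm$ is constant. Let
$N\subseteq\pX$ be the normal subgroup generated by these loops. Theorem 8.3 of
\cite{Slice} concerns a connected, locally path-connected\footnote{Local
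path-connectedness is a standing assumption in \cite{Slice}. It is a hypothesis
of both propositions from which Theorem 8.3 is deduced, and it is automatic in
($\mathbf{i}$). All our references to \cite{Slice} are to the arXiv text.}
stack $\X$ such that $\X$ and $\Xm$ are semilocally 1-connected. It makes two
assertions.
\begin{itemize}
  \item[$\mathbf{i.}$] If $\X$ is strongly locally path-connected (a slice
    condition, recalled in $\S$\ref{S:Slice}), then $\pX/N\cong\pXm$.
  \item[$\mathbf{ii.}$] If $\X=[X/R]$, where either $X$ is metrizable and the
    source map is closed, or $X$ is Hausdorff and the source map is proper,
    then $\pX/N\to\pXm$ induces an isomorphism of profinite completions.
\end{itemize}

We prove ($\mathbf{i}$) exactly as stated. Assertion ($\mathbf{ii}$) cannot be
proved as stated, because Example \ref{E:counter} contradicts it. Its
deduction in \cite{Slice} uses the claim that every subgroup of $\pX$ is
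{\em open}, that is, belongs to a covering stack, and this claim can fail. We
prove ($\mathbf{ii}$) in the two forms that survive. It holds with no extra
hypothesis if $\pX/N$ is completed along its open subgroups of finite index. It
holds verbatim whenever $N$ is open, and so whenever the claim just mentioned
is true. In the latter case we show that the completions can be dropped. See
Theorem \ref{T:main}.

The idea is to run the textbook construction of a covering space of $\Xm$, but
with paths taken in $\X$. This makes sense because, once ghost loops are
killed, the end of a path in $\X$ may be regarded as a point of $\Xm$. The
image of any loop of $\X$ then has a tautological lift to the covering space,
and injectivity of $\pX/N\to\pXm$ follows. The slice condition enters through
one observation: a loop in $[W/G]$ based at a fixed point comes from a loop in
$W$, up to ghost loops.

\vspace{0.1in}

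\noindent{\bf Organization of the paper.} In $\S$\ref{S:Review} we fix
definitions. In $\S$\ref{S:Covering} we construct the covering space, assuming
that $\Xm$ is covered by what we call small sets. Such sets are produced in
$\S$\ref{S:Slice} for ($\mathbf{i}$) and in $\S$\ref{S:Closed} for
($\mathbf{ii}$). The theorem is assembled in $\S$\ref{S:Moduli}; a reader who
wants only ($\mathbf{i}$) can skip $\S$\ref{S:Closed}. In $\S$\ref{S:Open},
which is not needed for the proof, we give a criterion for $N$ to be open and
the counterexample. Earlier work is discussed in $\S$\ref{S:Relation}. No
result of \cite{Slice} is used.

\section{Review of topological stacks}\label{S:Review}

We need only definitions, and their formal consequences, from
\cite{Foundations}.

\subsection{Atlases and coarse moduli spaces}

A {\bf topological stack} $\X$ is a stack on topological spaces, with the
open-cover topology, that can be presented by a topological groupoid whose
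source map is a local Serre fibration. Quotient stacks $[X/G]$ of continuous
group actions are examples. An {\bf atlas} is a map $p\colon X\to\X$ from a
space such that every map from a space to $\X$ lifts locally to $X$, up to
2-isomorphism. Every atlas gives a presentation $\X=[X/R]$ with
$R=X\times_{\X}X$; the source and target maps are denoted by $s$ and $t$. The
stack is {\bf locally path-connected}, or {\bf semilocally 1-connected}, if
some atlas has that property.

The {\bf coarse moduli space} $\Xm$ is the set of isomorphism classes of points
of $\X$. For every presentation it is the orbit space $X/R$, with the quotient
topology. We write $\pi\colon\X\to\Xm$ for the natural map. Open subsets of
$\Xm$ correspond to invariant open subsets of $X$, and to open substacks of
$\X$. Thus $\X$ is connected exactly when $\Xm$ is.

\subsection{Paths}

A {\bf path} from a point $a$ to a point $b$ of $\X$ is a triple
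$(h,\ep_0,\ep_1)$, where $h\colon[0,1]\to\X$ is a map and
$\ep_0\colon a\to h(0)$, $\ep_1\colon h(1)\to b$ are isomorphisms. Homotopy
classes of paths form the fundamental groupoid, which is functorial in $\X$
(\cite{Foundations}, $\S$17). We compose paths and arrows from left to right,
and equalities between paths are meant up to homotopy. A point or a path lies
{\bf over} $U\subseteq\Xm$ if $\pi$ maps it into $U$.

An isomorphism $u\colon a\to b$ gives a {\bf ghost path} $\omega(u)$, namely
the constant map at $a$ with $\ep_0=\mathrm{id}$ and $\ep_1=u$. We have
$\omega(uu')=\omega(u)\omega(u')$ and
$(h,\ep_0,\ep_1)=\omega(\ep_0)\,h\,\omega(\ep_1)$. A 2-isomorphism
$\varphi\colon h\Rightarrow h'$, with values $\varphi_0$ and $\varphi_1$ at
the ends, gives
\begin{equation}\label{E:natural}
  h\,\omega(\varphi_1)=\omega(\varphi_0)\,h'.
\end{equation}

Let $N\subseteq\pX$ be generated by the loops $\al\,\omega(u)\,\al^{-1}$, where
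$\al$ is a path from $x$ to a point $a$ and $u$ belongs to the inertia group
$I_a=\operatorname{Aut}(a)$. This is a normal subgroup. It lies in the kernel
of $\pi_*\colon\pX\to\pXm$, since $\pi$ takes ghost paths to constant paths.

\vspace{0.1in}
\noindent{\bf Convention.} From now on $(\X,x)$ is a pointed, connected, locally
path-connected topological stack.

\section{Covering spaces of the coarse moduli space}\label{S:Covering}

\begin{lem}\label{L:connected}
  Let $U\subseteq\Xm$ be open. The components of $U$ are open and
  path-connected. If $U$ is connected, any two points of $\X$ over $U$ are
  joined by a path over $U$.
\end{lem}

\begin{proof}
  Isomorphic points are joined by a ghost path, so being joined by a path of
  $\X$ over $U$ is an equivalence relation on the set $U$. Let $X$ be a locally
  path-connected atlas and $q\colon X\to\Xm$ the quotient map. The preimage of
  an equivalence class is a union of path components of $q^{-1}(U)$, so the
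  class is open. Projecting paths to $\Xm$ shows that it is path-connected.
  The classes are therefore the components of $U$.
\end{proof}

In particular, $\X$ is path-connected and $\Xm$ is locally path-connected.

\begin{prop}\label{P:onto}
  If $\Xm$ is semilocally 1-connected, then $\pi_*$ is surjective.
\end{prop}

\begin{proof}
  Cut a given loop of $\Xm$ into pieces $\ell_1,\dots,\ell_n$, with $\ell_i$
  inside a connected open set $U_i$ whose loops are null-homotopic in $\Xm$.
  Choose points $x=a_0,a_1,\dots,a_n=x$ of $\X$ over the division points. By
  Lemma \ref{L:connected} there is a path $\gamma_i$ over $U_i$ from $a_{i-1}$
  to $a_i$. Then $\pi(\gamma_i)$ is homotopic to $\ell_i$, so
  $\gamma_1\cdots\gamma_n$ maps to the given loop.
\end{proof}

\begin{defn}\label{D:small}
  Let $K\subseteq\pX$ be a normal subgroup. A connected open set
  $U\subseteq\Xm$ is {\bf $K$-small} if $\al\lambda\al^{-1}\in K$ for every
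  loop $\lambda$ of $\X$ over $U$ and every path $\al$ from $x$ to the base
  point of $\lambda$.
\end{defn}

By Lemma \ref{L:connected} and the normality of $K$, it suffices to check this
for one base point and one path $\al$.

\begin{prop}\label{P:kernel}
  If $\Xm$ is covered by $K$-small sets, then $\ker\pi_*\subseteq K$.
\end{prop}

\begin{proof}
  Connected open subsets of small sets are small, so the small sets form a
  basis of $\Xm$. Let $U$ be small. For paths $\al,\beta$ in $\X$ that start at
  $x$ and end over $U$, put
  $$\al\sim_U\beta \quad\text{if}\quad \al\,\delta\,\beta^{-1}\in K,$$
  where $\delta$ is a path over $U$ from the end of $\al$ to the end of
  $\beta$. Such a $\delta$ exists by Lemma \ref{L:connected}, and its choice
  does not matter because $U$ is small. This is an equivalence relation, and
  it restricts to $\sim_{U'}$ for small $U'\subseteq U$. If $\al$ and $\beta$
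  end over the same point of $\Xm$, we may take $\delta$ to be a ghost path. In
  that case the relation does not depend on $U$, and we write $\al\sim\beta$.

  Let $P$ be the set of $\sim$-classes of paths starting at $x$, and let
  $c\colon P\to\Xm$ be the end point map. The relation $\sim_U$ partitions
  $c^{-1}(U)$ into subsets that we call sheets. Each sheet maps injectively to
  $U$ by the definition of $\sim$, and surjectively because
  $\al\sim_U\al\delta$. A sheet over $U$ meets a sheet over $U'$ in a union of
  sheets over components of $U\cap U'$. Hence the sheets form a basis for a
  topology on $P$. For this topology $c$ is continuous and open, so it maps
  each sheet homeomorphically onto its image. Thus $c$ is a covering map.

  Now let $\gamma=(h,\ep_0,\ep_1)$ be a loop at $x$, and put
  $\gamma_\tau=\omega(\ep_0)\,h|_{[0,\tau]}$. As $\tau$ runs through an
  interval on which $h$ stays over a small set, the classes $[\gamma_\tau]$
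  stay in one sheet: take $\delta$ to be a piece of $h$. So
  $\tau\mapsto[\gamma_\tau]$ is a continuous lift of $\pi(\gamma)$ to $P$. If
  $\pi(\gamma)$ is null-homotopic, this lift is closed, that is,
  $\gamma_1\sim\gamma_0$. Taking $\delta=\omega(\ep_1\ep_0)$, we obtain
  $\gamma=\gamma_1\,\delta\,\gamma_0^{-1}\in K$.
\end{proof}

\section{Small sets for stacks with slice property}\label{S:Slice}

A slice at a fixed point of a group action is simply an invariant open
neighborhood. So, by definition, a {\bf strongly locally path-connected} stack
(\cite{Slice}, Definitions 5.1, 5.4 and 6.1) has the following property, which
is all that we use.
\begin{itemize}
  \item[$\mathbf{S.}$] Every point $a$ lies in an open substack $[V/G]$, with
    $G=I_a$ and $V$ locally path-connected. The point $a$ is represented by a
    fixed point $v\in V$, and every neighborhood of $v$ contains a
    $G$-invariant open neighborhood of $v$.
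\end{itemize}

\begin{lem}\label{L:slice}
  If $\X$ is strongly locally path-connected and semilocally 1-connected, then
  $\Xm$ is covered by $N$-small sets.
\end{lem}

\begin{proof}
  Take $V$, $G$ and $v$ as in $\mathbf{S}$, and let $p\colon V\to\X$ be the
  natural map. Near $v$, the map $p$ lifts to a semilocally 1-connected atlas.
  Hence $v$ has an open neighborhood in which every loop at $v$ becomes trivial
  in $\X$. Shrink it to an invariant one, and let $W$ be the path component of
  $v$ in the latter. Then $W$ is open, and it is invariant because $G$ fixes
  $v$.

  We claim that the connected open set $W/G\subseteq\Xm$ is $N$-small. Let
  $\lambda$ be a loop at $p(v)$ over $W/G$. Its underlying map
  $[0,1]\to[W/G]$ lifts to a path $\ell$ in $W$, because principal $G$-bundles
  on $[0,1]$ are trivial. Both ends of $\ell$ lie in the orbit $Gv=\{v\}$. So
  $\ell$ is a loop at $v$, and $p(\ell)$ is trivial in $\X$. By
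  \eqref{E:natural} there are automorphisms $u,u'$ of $p(v)$ with
  $$\lambda=\omega(u)\,p(\ell)\,\omega(u')=\omega(uu').$$
  Thus $\lambda$ is homotopic in $\X$ to a ghost loop, which proves the claim.
\end{proof}

\section{Small sets for groupoids with closed source map}\label{S:Closed}

Here we consider the following hypothesis. A proper map is a closed map with
compact fibers.
\begin{itemize}
  \item[$\mathbf{C.}$] There is a presentation $\X=[X/R]$ in which either $X$
    is metrizable and $s$ is closed, or $X$ is Hausdorff and $s$ is proper.
\end{itemize}

\subsection{Open subgroups}

A {\bf covering stack} is a map $\Y\to\X$ whose base extension to any space is
a covering space. By descent, for $\X=[X/R]$ this amounts to a covering space
$E\to X$ with a continuous action of $R$. Sections over an open substack are
equivariant sections over the corresponding invariant open subset of $X$.
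Pulling back to intervals and squares shows that the fundamental groupoid of
$\X$ acts on the fibers. The ghost path of an arrow $r\in R$ acts as $r$ does.
We write these actions on the right.

\begin{defn}\label{D:open}
  A subgroup of $\pX$ is {\bf open} if it is the stabilizer of a point $y$ in
  the fiber over $x$ of some covering stack $\Y$; in other words, if it is the
  image of some $\pi_1(\Y,y)$.
\end{defn}

These are the open subgroups for the ``full topology'' of \cite{Slice},
$\S$4.1.

\subsection{Sections near an orbit}

The first lemma is standard sheaf theory (compare \cite{Godement}, II.3.3). We
include its proof.

\begin{lem}\label{L:extend}
  Let $E\to X$ be a covering space and $\sigma$ a continuous section over
  $O\subseteq X$. Suppose that $X$ is metrizable and $O$ is closed, or that $X$
  is Hausdorff and $O$ is compact. Then $\sigma$ extends to an open
  neighborhood of $O$.
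\end{lem}

\begin{proof}
  Each $z\in O$ has an open neighborhood $W_z$ with a section $\sigma_z$ that
  agrees with $\sigma$ on $W_z\cap O$. Separating $z$ from $O\setminus W_z$
  gives an open neighborhood $V_z\subseteq W_z$ with
  $\overline{V_z}\cap O\subseteq W_z$. By paracompactness of $X$, or
  compactness of $O$, there are open sets $V_i\subseteq V_{z_i}$ that cover $O$
  and form a locally finite family in $X$. Let $B_{ij}$ be the closure of the
  set of points of $V_i\cap V_j$ where $\sigma_{z_i}\neq\sigma_{z_j}$. At a
  point of $\overline{V_i}\cap\overline{V_j}\cap O$ these two sections are
  defined and agree, so they agree nearby. Hence the closed set
  $B=\bigcup B_{ij}$ misses $O$. The sections $\sigma_{z_i}|_{V_i}$ glue over
  $(\bigcup V_i)\setminus B$.
\end{proof}

\begin{lem}\label{L:closed}
  Assume $\mathbf{C}$, and let $K\subseteq\pX$ be an open normal subgroup
  containing $N$. Then $\Xm$ is covered by $K$-small sets.
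\end{lem}

\begin{proof}
  Let $K$ be the stabilizer of $y$ in a covering stack $\Y$, and let $E\to X$
  be the pull-back of $\Y$ along $p\colon X\to\X$. Fix $z\in X$ and a path
  $\al$ from $x$ to $p(z)$, and put $e=y\cdot\al\in E_z$. A loop $\lambda$ at
  $p(z)$ fixes $e$ if and only if $\al\lambda\al^{-1}\in K$. Since
  $N\subseteq K$, every arrow from $z$ to itself fixes $e$.

  The map $t$ is closed, being $s$ composed with inversion. So the orbit
  $O=t(s^{-1}(z))$ is closed, and $t\colon s^{-1}(z)\to O$ is a quotient map.
  When $s$ is proper, $O$ is compact. The map $r\mapsto e\cdot r$ on
  $s^{-1}(z)$ is constant on the fibers of $t$, and so defines a continuous
  equivariant section $\sigma$ over $O$. By Lemma \ref{L:extend}, extend
  $\sigma$ to an open set $W\supseteq O$. Put
  $$A=\{r\in s^{-1}(W)\cap t^{-1}(W)\mid\sigma(s(r))\cdot r=\sigma(t(r))\}.$$
  This set contains $s^{-1}(O)$ and is closed under products and inverses. It
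  is open in $R$, since two lifts of a map to a covering space agree on an open
  set.

  Let $W'=X\setminus s(R\setminus A)$ be the set of $w$ such that every arrow
  starting at $w$ lies in $A$. Then $O\subseteq W'\subseteq W$, and $W'$ is
  open because $s$ is closed. It is also invariant: if $r$ starts in $W'$ and
  $r'$ starts at $t(r)$, then $r'=r^{-1}(rr')\in A$. So $\sigma|_{W'}$ is a
  section of $\Y$ through $e$ over an open substack, and every loop at $p(z)$
  in this substack fixes $e$. Therefore the component of $W'/R$ containing the
  image of $z$ is $K$-small.
\end{proof}

\section{Fundamental group of the coarse moduli space}\label{S:Moduli}

\begin{thm}\label{T:main}
  Let $(\X,x)$ be a connected, locally path-connected topological stack such
  that $\Xm$ is semilocally 1-connected.
  \begin{itemize}
    \item[$\mathbf{i.}$] If $\X$ is strongly locally path-connected and
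      semilocally 1-connected, then $\pi_*$ induces an isomorphism
      $$\pX/N\risom\pXm.$$

    \item[$\mathbf{ii.}$] If $\X$ satisfies $\mathbf{C}$, then $\pi_*$ is
      surjective and its kernel is the smallest open normal subgroup containing
      $N$. Moreover, with a hat denoting profinite completion,
      $$\varprojlim_{K}\ \pX/K\risom\widehat{\pXm},$$
      where $K$ runs over the open normal subgroups of finite index containing
      $N$. If $N$ is open, then
      $$\pX/N\risom\pXm,\quad\text{and hence}\quad
        \widehat{\pX/N}\risom\widehat{\pXm}.$$
  \end{itemize}
\end{thm}

\begin{proof}[Proof of Part $(\mathbf{i})$]
  The map $\pi_*$ kills $N$, and it is surjective by Proposition \ref{P:onto}.
  Its kernel is contained in $N$ by Lemma \ref{L:slice} and Proposition
  \ref{P:kernel}.

  \vspace{0.1in}
  \noindent{\em Proof of Part} ($\mathbf{ii}$).
  Again $\pi_*$ is surjective and kills $N$. By Lemma \ref{L:closed} and
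  Proposition \ref{P:kernel}, every open normal subgroup containing $N$
  contains $\ker\pi_*$. Conversely, a normal subgroup $K\supseteq\ker\pi_*$ is
  open: pull back to $\X$ the covering space of $\Xm$ that belongs to
  $\pi_*(K)$. So the open normal subgroups containing $N$ are exactly the
  preimages of the normal subgroups of $\pXm$. All the assertions follow.
\end{proof}

\section{Openness of the group $N$}\label{S:Open}

The last conclusion of Theorem \ref{T:main}.$\mathbf{ii}$ applies as soon as
the arrows of some presentation are locally path-connected. This presentation
need not be the one in $\mathbf{C}$.

\begin{prop}\label{P:open}
  Suppose that $\X$ is semilocally 1-connected and has a presentation $[X/R]$
  with $R$ locally path-connected. Then $N$ is open.
\end{prop}

\begin{proof}
  Let $p\colon X\to\X$ be the atlas. We may assume that $x=p(z_0)$. The space
  $X$ is a retract of $R$, hence locally path-connected. Since $p$ lifts
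  locally to a semilocally 1-connected atlas, $X$ has a basis of path-connected
  open sets $W$ whose loops become trivial in $\X$. Let $E$ be the set of pairs
  $(z,N\al)$, where $z\in X$ and $\al$ is a path from $x$ to $p(z)$. Prolonging
  $\al$ by paths in such a $W$ defines sheets, which make $E$ a covering space
  of $X$.

  Let $r\in R$ act by $\al\mapsto\al\,\omega(r)$. If $\rho$ is a path in $R$
  from $r_0$ to $r$, then \eqref{E:natural} gives
  $p(s\rho)\,\omega(r)=\omega(r_0)\,p(t\rho)$. So, for basic sets $W$ and $W'$,
  all arrows in one path component of $s^{-1}(W)\cap t^{-1}(W')$ carry a given
  sheet over $W$ into the same sheet over $W'$. These path components are open,
  so the action is continuous and defines a covering stack. Paths in $X$ and
  ghost paths act on its fibers by concatenation. Every loop at $x$ is a
  product of such paths, because it lifts locally to $X$. Hence the stabilizer
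  of $(z_0,N)$ is $N$.
\end{proof}

Some such hypothesis is needed, even when all inertia groups are finite.

\begin{ex}\label{E:counter}
  Let $X\subseteq\prod_{n\geq1}[-1,1]$ be the subspace of sequences with only
  finitely many zero terms. The compact group $G=\prod_{n\geq1}\{\pm1\}$ acts
  on $X$ by changing signs. Put $\X=[X/G]$. The space $X$ is metrizable and the
  projection $G\times X\to X$ is proper, so both alternatives in $\mathbf{C}$
  hold.

  The space $X$ is contractible and has a basis of contractible open sets. To
  see this, let $B$ be a basic open box in the product, possibly the whole
  product, and let $b\in B\cap X$. Choose continuous functions
  $\phi_n\colon[0,1]\to[0,1]$ equal to $0$ on $[0,\frac1{n+1}]$ and to $1$ on
  $[\frac1n,1]$, and set
  $$H_\tau(z)_n=(1-\phi_n(\tau))\,z_n+\phi_n(\tau)\,b_n.$$
  Then $H_0(z)=z$ and $H_1(z)=b$. For $\tau>0$, all but finitely many terms of
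  $H_\tau(z)$ are those of $b$. So $H$ contracts $B\cap X$ within itself. In
  particular, $\X$ is connected, locally path-connected and semilocally
  1-connected.

  The retraction $(z_n)\mapsto(|z_n|)$ identifies $\Xm=X/G$ with the convex set
  $X\cap\prod_{n\geq1}[0,1]$. Thus $\Xm$ is contractible, and all the
  hypotheses of \cite{Slice}, Theorem 8.3.$\mathbf{ii}$, are satisfied.

  Paths and their homotopies lift along the principal $G$-bundle $X\to\X$,
  since bundles on intervals and squares are trivial. As $X$ is simply
  connected and $G$ is totally disconnected, monodromy is an isomorphism from
  $\pX$ to the abstract group $G$. It takes the conjugates of the ghost loops
  at $z\in X$ to the elements of the stabilizer of $z$. These are the sign
  changes supported on the finite set $\{n\mid z_n=0\}$. Hence
  $$\pX/N\cong\prod_{n\geq1}\{\pm1\}\Big/\bigoplus_{n\geq1}\{\pm1\}.$$
  This is a nonzero vector space over $\mathbb{F}_2$, so it has a quotient of
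  order two. Its profinite completion is therefore nontrivial, whereas $\pXm$
  is trivial.
\end{ex}

\begin{rem}\label{R:gap}
  The step that fails in \cite{Slice} is Proposition 7.10. It says that all
  subgroups of $\pX$ are open when $\X$ is semilocally 1-connected, and it
  rests on the existence of universal covers asserted in \cite{Foundations},
  $\S$18. For the group $G$ above, the stack $[*/G]$ has a point as an atlas
  and has fundamental group $G$. Its covering stacks are the continuous
  discrete $G$-sets, so the trivial subgroup is not open. This stack is
  strongly locally path-connected, so the same step is also unavailable for
  Part ($\mathbf{i}$) in its full generality. The proof given here does not
  need it.
\end{rem}

\section{Relation with earlier work}\label{S:Relation}

The formula of Theorem \ref{T:main}.$\mathbf{i}$ is Noohi's, and the only
earlier argument for it that we know in this generality is the one in
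\cite{Slice}. That argument uses prodiscrete completions, an infinite version
of Grothendieck's Galois theory, a local structure theorem for covering stacks,
their descent to $\Xm$, and the existence of universal covering stacks. Here
all of these are replaced by $\S$\ref{S:Covering} and Lemma \ref{L:slice}. The
algebraic counterpart, for \'etale fundamental groups, is treated in
\cite{Algebraic}; see also \cite{Landi}.

For group actions the formula goes back to Armstrong
\cite{Armstrong1,Armstrong2}. Brown and Higgins \cite{BH} express the case of
discontinuous actions through the orbit groupoid of the fundamental groupoid,
and our identification of paths with isomorphic end points is in that spirit.
Their proof lifts paths from $X/G$ to $X$, and \cite{Armstrong2} assumes a
lifting property up to homotopy. Lemma \ref{L:connected} takes the place of
such lifting.

The construction in Proposition \ref{P:kernel} is adapted from the classical
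one, and Definition \ref{D:small} is the analogue of Spanier's condition for a
subgroup to belong to a covering space (\cite{Spanier}, Chapter 2, $\S$5).
Proposition \ref{P:onto} is Corollary 8.2 of \cite{Slice}, with a direct proof.
It parallels a theorem of Calcut, Gompf and McCarthy on quotient maps with
connected fibers (\cite{CGM}, Theorem 1.1), whose proof contains the analogue
of Lemma \ref{L:connected} for spaces.

Finally, the plan of Lemma \ref{L:closed}, to work along an orbit and then
shrink to an invariant neighborhood using closedness, comes from the proof of
Proposition 7.8 in \cite{Slice}. There all the sheets of a finite covering are
separated at once. We need only one section, which is why finiteness plays no
role.

\end{document}
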